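\documentclass[english,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\allowdisplaybreaks

\begin{document}
\title{Sharp Correlational Bounds for Eigenvalues of Fermionic 2-Body Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi=\sum_k\lambda_ku_k\wedge v_k$ be an eigenvector, with eigenvalue $\Lambda$, of the 2-body operator of a fermionic $N$-particle state, and let $P=\sum_k\lambda_k^4\le\frac14$. We prove that $\Lambda\le N(1-\frac{N-2}{2}P)$ if $(N-1)P\le1$, and that $\Lambda\le(1+P)^2/(2P)$ for all $N$. Both bounds are attained, and they strengthen a theorem of Christiansen.

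We also determine the largest eigenvalue compatible with any given sequence $(\lambda_k)$ up to a universal additive constant, and prove Christiansen's conjecture on $\sup_{\|\Psi\|=1}\langle\Phi,\gamma_2^\Psi\Phi\rangle$ with the optimal constant.
\end{abstract}

\section{Introduction}

We consider $N\ge2$ fermions with a separable one-particle Hilbert space $\mathfrak h$, which is taken to be infinite-dimensional in all statements about optimality. The 2-body operator of a normalized $\Psi\in\bigwedge^N\mathfrak h$ is the non-negative operator $\gamma_2^\Psi$ on $\mathfrak h\otimes\mathfrak h$ with matrix elements
\begin{equation}
\langle\varphi_1\otimes\varphi_2,\gamma_2^\Psi(\psi_1\otimes\psi_2)\rangle=\langle c(\psi_2)c(\psi_1)\Psi,\,c(\varphi_2)c(\varphi_1)\Psi\rangle ,
\end{equation}
where $c(\cdot)$ is the annihilation operator. Its trace is $N(N-1)$, but by a theorem of Yang \cite{Yang} none of its eigenvalues exceeds $N$. Its entropy and Hilbert--Schmidt norm are also subject to universal bounds \cite{CLR,ChrHS,Visconti}.\smallskip

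Christiansen \cite{Chr} showed that Yang's bound can be improved if the eigenvector is taken into account. In this paper we find the sharp form of this improvement.

\subsubsection*{Canonical Coefficients and Earlier Bounds}

Write $u\wedge v=\frac1{\sqrt2}(u\otimes v-v\otimes u)$. Every normalized $\Phi\in\mathfrak h\wedge\mathfrak h$ has a canonical form
\begin{equation}
\Phi=\sum_k\lambda_k\,u_k\wedge v_k,\qquad\lambda_k>0,\qquad\sum_k\lambda_k^2=1,
\end{equation}
where the sum is finite or countable and the vectors $u_k,v_k$ together form an orthonormal system (see \cite{Yang,Chr}). We denote their closed span by $\mathfrak h_\Phi$ and set
\[
P=\sum_k\lambda_k^4,\qquad\lambda_{\max}=\max_k\lambda_k .
\]
Thus $1/P$ is an effective number of terms in $\Phi$. The main theorem of \cite{Chr} states that if $\gamma_2^\Psi\Phi=\Lambda\Phi$, then
\begin{equation}\label{eq:Chr}
\Lambda\le\frac{N}{1+\frac{N-2}{2}P}.
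\end{equation}

The basic examples are the \emph{Yang pairing states}, the normalized multiples of
\[
\Big(\sum_{k=1}^dc^*(u_k)c^*(v_k)\Big)^m\Omega,\qquad1\le m\le d,
\]
with $\Omega$ the vacuum. They have the eigenvector $\Phi=d^{-1/2}\sum_{k=1}^du_k\wedge v_k$, for which $P=1/d$, with eigenvalue
\begin{equation}\label{eq:Yang}
\Lambda=2m\Big(1-\frac{m-1}{d}\Big).
\end{equation}
This remains true if further particles are placed in $\mathfrak h_\Phi^\perp$. Yang \cite{Yang} proved that \eqref{eq:Yang} is the largest possible eigenvalue when $\dim\mathfrak h=2d$ and $N=2m$; the analogue for hard-core bosons is in \cite{TVS}. We also recall the bound $\langle\Phi,\gamma_2^\Psi\Phi\rangle\le\frac12(\sum_k\lambda_k)^2+2$ of Rombouts, Van Neck, Peirs and Pollet \cite{RVPP}, for which $\Phi$ need not be an eigenvector.

\subsection{Main Results}

Our first theorem says that \eqref{eq:Yang} turns into a general upper bound when $d$ is replaced by $1/P$ and $m$ is optimized over the real interval $[1,\lfloor N/2\rfloor]$.

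\begin{thm}\label{thm:main}
Let $\Psi\in\bigwedge^N\mathfrak h$ be normalized, let $M=\lfloor N/2\rfloor$, and let $\Phi\in\mathfrak h\wedge\mathfrak h$ be a normalized eigenvector of $\gamma_2^\Psi$ with eigenvalue $\Lambda$. If $P\le\frac14$, then
\[
\Lambda\le\begin{cases}2M\big(1-(M-1)P\big)&\text{if }(2M-1)P\le1,\\[4pt]\dfrac{(1+P)^2}{2P}&\text{if }(2M-1)P>1.\end{cases}
\]
For even $N\ge4$, equality holds in the first case if and only if all $\lambda_k$ are equal and $\Psi$ is the corresponding Yang pairing state. If $P>\frac14$, then $\Lambda\le\frac{25}8$.
\end{thm}

By \eqref{eq:Yang}, the first bound is attained for every $P=1/d$ in its range, and the second for every such $P$ with $d$ odd. For even $d$ the second is attained up to an error $P/2$.

Since $1-s<(1+s)^{-1}$ for $s>0$, the bound for $P\le\frac14$ is strictly smaller than \eqref{eq:Chr} for all $N\ge3$. For large $N$ the gain is roughly a factor of four, as the right-hand side of \eqref{eq:Chr} tends to $2/P$. We make no claim of optimality for $P>\frac14$, but our estimates imply \eqref{eq:Chr} in that range too (see the end of Section \ref{sec:main}).

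\subsubsection*{A Two-Sided Bound for a Prescribed Eigenvector}

The single number $P$ does not determine how large $\Lambda$ can be. To use the whole sequence $(\lambda_k)$, define
\begin{equation}
\Lambda_*=\max\Big\{L\in\Big[0,\frac1{2\lambda_{\max}^2}\Big]\ :\ \sum_k\Big(1-\sqrt{1-2L\lambda_k^2}\Big)\le N\Big\}.
\end{equation}
The sum is the mean particle number of a BCS state with pair amplitudes $\sqrt{L/2}\,\lambda_k$.

\begin{thm}\label{thm:profile}
Let $\Phi\in\mathfrak h\wedge\mathfrak h$ be normalized. If $\Psi\in\bigwedge^N\mathfrak h$ is normalized and $\gamma_2^\Psi\Phi=\Lambda\Phi$, then
\[
\Lambda\le\Lambda_*+2 .
\]
Conversely, if $\dim\mathfrak h_\Phi^\perp=\infty$, then there is a normalized $\Psi\in\bigwedge^N\mathfrak h$ such that $\gamma_2^\Psi\Phi=\Lambda\Phi$ with $\Lambda\ge\Lambda_*-C$. The constant $C$ is independent of $\Phi$ and $N$.
\end{thm}

The converse produces an exact eigenvector, whereas the lower bound of \cite[Theorem 2]{Chr} concerns only the expectation $\langle\Phi,\gamma_2^\Psi\Phi\rangle$. The upper bound implies
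\[
\Lambda\le\frac1{2\lambda_{\max}^2}+2,
\]
so a single large coefficient is enough to keep $\Lambda$ small. For example, if $\lambda_1^2=\delta\ll1$ and the other coefficients are much smaller than $\delta$, this is of order $\delta^{-1}$, while \eqref{eq:Chr} is of order $\delta^{-2}$ for large $N$. As $\lambda_{\max}\sum_k\lambda_k\ge1$, it also improves the bound of \cite{RVPP} for eigenvectors.

\subsubsection*{Christiansen's Conjecture}

Without the eigenvector assumption \eqref{eq:Chr} is false. It was conjectured in \cite[Conjecture 3]{Chr} that, for even $N$ with $N\lambda_{\max}^2\le1$, the expectation $\langle\Phi,\gamma_2^\Psi\Phi\rangle$ is nevertheless at most $N(1-\frac{N-2}2P+C(N\lambda_{\max}^2)^2)$ for some $C$ independent of $\Phi$. We prove this, with neither restriction on $N$.

\begin{thm}\label{thm:conj}
For all normalized $\Phi\in\mathfrak h\wedge\mathfrak h$ and $\Psi\in\bigwedge^N\mathfrak h$,
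\[
\langle\Phi,\gamma_2^\Psi\Phi\rangle\le N\Big(1-\frac{N-2}2P+\frac18(N\lambda_{\max}^2)^2\Big).
\]
The constant $\frac18$ cannot be lowered, even for even $N$ with $N\lambda_{\max}^2\le1$.
\end{thm}

In the other direction, an inequality of Chudzicki, Oke and Wootters \cite{COW} implies that the supremum over $\Psi$ is at least $N(1-\frac{N-2}2P)$ for even $N$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

As in \cite{Chr} we work with the operator $B$ that annihilates a pair in the state $\Phi$. Let $p_k=\lambda_k^2$, $p_{\max}=\lambda_{\max}^2$ and
\[
b_k=c(v_k)c(u_k),\qquad B=\sum_k\lambda_kb_k,\qquad\hat n_k=b_k^*b_k,\qquad\hat\nu=\sum_kp_k\hat n_k .
\]
By Yang's bound the series for $B$ converges in norm at each fixed particle number. The operators $b_k,b_k^*$ commute with $b_l,b_l^*$ for $k\ne l$, and $b_k^2=0$, $b_kb_k^*b_k=b_k$. Hence $\hat n_k$ and $b_kb_k^*$ are mutually orthogonal projections, which gives
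\begin{equation}\label{eq:comm}
[b_k,b_k^*]\le1-2\hat n_k .
\end{equation}
Moreover $\sum_k\hat n_k\le M$ on $\bigwedge^N\mathfrak h$. Writing $\langle X\rangle=\langle\Psi,X\Psi\rangle$, we set
\[
E=\|B\Psi\|^2,\qquad n_k=\langle\hat n_k\rangle,\qquad\nu=\langle\hat\nu\rangle,\qquad\sigma_k=\langle\hat n_k\hat\nu\rangle,\qquad A_{kl}=\langle\hat n_k(1-\hat n_l)\rangle .
\]
Since $\langle u_k\wedge v_k,\gamma_2^\Psi(u_l\wedge v_l)\rangle=2\langle b_l^*b_k\rangle$, we have $\langle\Phi,\gamma_2^\Psi\Phi\rangle=2E$. If $\gamma_2^\Psi\Phi=\Lambda\Phi$, then also
\begin{equation}\label{eq:eigen}
\Lambda=2E,\qquad\langle b_k\Psi,B\Psi\rangle=E\lambda_k\quad\text{for all }k.
\end{equation}

We begin with a bound that does not use \eqref{eq:eigen}. For $k\ne l$ the contraction $b_k^*b_l$ equals $\hat n_k(1-\hat n_l)\,b_k^*b_l\,\hat n_l(1-\hat n_k)$, so
\begin{equation}\label{eq:pair}
|\langle b_k^*b_l\rangle|\le\sqrt{A_{kl}A_{lk}} .
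\end{equation}
Summing this with weights gives the following, which can be seen as a weighted form of the Gershgorin argument in \cite{RVPP}.

\begin{prop}\label{prop:weighted}
For all normalized $\Psi\in\bigwedge^N\mathfrak h$ and all real $m\ge M$, $t\ge0$,
\[
E\le\nu+(m+t\nu)\Big(1-\frac{tP+\nu}{1+tp_{\max}}\Big).
\]
\end{prop}

\textbf{Proof:} Let $\theta_k=1+tp_k$. By \eqref{eq:pair},
\[
2\lambda_k\lambda_l|\langle b_k^*b_l\rangle|\le\frac{\theta_k}{\theta_l}p_lA_{kl}+\frac{\theta_l}{\theta_k}p_kA_{lk}\qquad(k\ne l).
\]
The diagonal terms of $\langle B^*B\rangle$ sum to $\nu$, and $A_{kk}=0$. Therefore $E\le\nu+\langle XY\rangle$, where $X$ and $Y$ are the commuting non-negative operators
\[
X=\sum_k\theta_k\hat n_k\le m+t\hat\nu,\qquad Y=\sum_l\frac{p_l}{\theta_l}(1-\hat n_l)=1-\sum_l\frac{tp_l^2+p_l\hat n_l}{\theta_l}\le1-\frac{tP+\hat\nu}{1+tp_{\max}} .
\]
The product of the two upper bounds is a concave function of $\hat\nu$, so the claim follows from Jensen's inequality. $\hfill\square$\medskip

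For $t=0$ and $m=M$ we obtain a variant of \cite[Proposition 4]{Chr}:
\begin{equation}\label{eq:global}
E\le M-(M-1)\nu .
\end{equation}

For the rest of this section we assume that $\gamma_2^\Psi\Phi=\Lambda\Phi$. The assertions of Theorem \ref{thm:main} are immediate when $M=1$, where \eqref{eq:global} gives $E\le1$, and when $E\le1$. We therefore assume $M\ge2$ and $E>1$, and define on $[0,1]$ the continuous functions
\[
f(n)=\frac{n(1-n)}{E-n},\qquad g(n)=\frac{f(n)}{E+n-2n^2},\qquad h(n)=n\sqrt{g(n)} .
\]

The next inequality is the main step. Its two ingredients correspond to the two families of squares used in \cite[Propositions 4 and 5]{Chr}. Here we apply both to the same index $k$ and keep their three-body terms, which then cancel up to a commutator. The same type of cancellation underlies the $T_2$ representability condition \cite{Erdahl}.

\begin{prop}\label{prop:local}
For every $k$ it holds that $0<n_k<1$ and
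\[
p_k\le g(n_k)\,(E+n_k-2\sigma_k).
\]
\end{prop}

\textbf{Proof:} Let $\eta=b_k\Psi$ and $B'=B-\lambda_kb_k$. Then $\|\eta\|^2=n_k$ and $\hat n_k\eta=0$, so \eqref{eq:eigen} reads $E\lambda_k=\langle\eta,(1-\hat n_k)B\Psi\rangle$. The vector $\hat n_kB\Psi=b_k^*B'\eta$ has norm $\|B'\eta\|$, because $b_kb_k^*\eta=\eta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:I}
E^2p_k\le n_k\big(E-\|B'\eta\|^2\big).
\end{equation}
Since $\hat n_kB'^*\eta=0$, we can also write \eqref{eq:eigen} as
\[
(E-n_k)\lambda_k=\langle\eta,B'\Psi\rangle=\langle B'^*\eta,(1-\hat n_k)\Psi\rangle,
\]
and so
\begin{equation}\label{eq:II}
(E-n_k)^2p_k\le(1-n_k)\|B'^*\eta\|^2 .
\end{equation}
The left-hand sides of \eqref{eq:I} and \eqref{eq:II} are positive, whence $0<n_k<1$. By \eqref{eq:comm},
\[
\|B'^*\eta\|^2-\|B'\eta\|^2\le\sum_{l\ne k}p_l\big(n_k-2\langle\hat n_k\hat n_l\rangle\big)=n_k+p_kn_k-2\sigma_k .
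\]
Dividing \eqref{eq:I} by $n_k$ and \eqref{eq:II} by $1-n_k$ and adding, we find
\[
p_k\Big(\frac{E^2}{n_k}+\frac{(E-n_k)^2}{1-n_k}-n_k\Big)\le E+n_k-2\sigma_k .
\]
This is the claim, as $E^2(1-n)+n(E-n)^2-n^2(1-n)=(E-n)(E+n-2n^2)$. $\hfill\square$\medskip

We now average over $k$ with the weights $p_k$. As the $\hat n_k$ are commuting projections, two applications of the Cauchy--Schwarz inequality give
\[
\sum_kp_kg(n_k)\sigma_k=\Big\langle\sum_kp_kg(n_k)\hat n_k\sum_lp_l\hat n_l\Big\rangle\ge\Big\langle\Big(\sum_kp_k\sqrt{g(n_k)}\,\hat n_k\Big)^2\Big\rangle\ge\Big(\sum_kp_kh(n_k)\Big)^2 .
\]
Since $(E+n)g(n)=f(n)+2h(n)^2$, Proposition \ref{prop:local} bounds $P$ by the mean of $f(n_k)$ plus twice the variance of $h(n_k)$. In particular, for every $y\in[0,1]$,
\begin{equation}\label{eq:averaged}
P\le\sum_kp_k\Big(f(n_k)+2\big(h(n_k)-h(y)\big)^2\Big).
\end{equation}
It turns out that the concavity of $f$ outweighs the variance term.

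\begin{prop}\label{prop:tangent}
Suppose that $E=m-(m-1)y$ for real numbers $m\ge\frac52$ and $0<y\le\frac m{2m-1}$. Then for all $n\in[0,1]$
\[
f(n)+2\big(h(n)-h(y)\big)^2\le\frac ym+\frac{m-(2m-1)y}{m^2(1-y)}\,(n-y),
\]
with equality only for $n=y$.
\end{prop}

\textbf{Proof:} The assumptions imply $y\le\frac58$, $E\ge\frac{m^2}{2m-1}\ge\frac{25}{16}$ and
\[
E-y=m(1-y),\qquad E-1=(m-1)(1-y),\qquad E+y-2y^2=(1-y)(m+2y).
\]
From these identities and $f(n)=n+E-1-\frac{E(E-1)}{E-n}$ we see that the right-hand side of the claim is the tangent to $f$ at $y$, and that this tangent exceeds $f(n)$ by
\[
\frac{E(E-1)}{\alpha\beta^2}(n-y)^2,\qquad\alpha=E-n,\quad\beta=E-y .
\]
For $n\ne y$ we must therefore show that $D=\frac{h(n)-h(y)}{n-y}$ obeys
\begin{equation}\label{eq:quotient}
2D^2<\frac{E(E-1)}{\alpha\beta^2}.
\end{equation}

Suppose first that $D\ge0$. For $s\in(0,1)$ the function $s^3/h(s)^2=\frac{(E-s)^2}{1-s}+2s(E-s)$ has derivative
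\[
\frac{(E-1)^2}{(1-s)^2}+4(1-s)+2E-5\ge\frac1{4(1-s)^2}+2(1-s)+2(1-s)-2\ge1,
\]
by $E\ge\frac32$ and the AM--GM inequality. Hence $h'(s)\le\frac{3h(s)}{2s}=\frac32\sqrt{g(s)}$. Furthermore, $s(1-s)\le\frac14$ gives
\[
g(s)=\frac{s(1-s)}{(E-s)\big(E-s+2s(1-s)\big)}\le\frac1{4(E-s)(E-s+\frac12)}\le\frac{E}{4(E+\frac12)(E-s)^2}.
\]
The mean of $(E-s)^{-1}$ over the interval between $y$ and $n$ is at most $(\alpha\beta)^{-1/2}$, by Cauchy--Schwarz. Consequently
\[
2D^2\le\frac98\,\frac{E}{(E+\frac12)\alpha\beta}<\frac{m-1}m\,\frac E{\alpha\beta}=\frac{E(E-1)}{\alpha\beta^2},
\]
where we used $(E+\frac12)\frac{m-1}m\ge\frac{33}{16}\cdot\frac35>\frac98$.

Suppose next that $D<0$. In the expression
\[
h(s)^2=\frac{s^2(1-s)}{(E-s)(E/s+1-2s)}
\]
the denominator is positive and decreasing. Thus $h$ increases on $[0,\frac23]$ and $h(s)/(1-s)$ increases on $[0,1)$. The first fact forces $n>y$, so that $\alpha<\beta$, and the second gives $|D|\le h(y)/(1-y)$. It follows that
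\[
2D^2\le\frac{2y^3}{m(m+2y)(1-y)^3},\qquad\frac{E(E-1)}{\alpha\beta^2}>\frac{E(E-1)}{\beta^3}=\frac{E(m-1)}{m^3(1-y)^2},
\]
and it suffices to check that $2m^2y^3\le E(m-1)(m+2y)(1-y)$. As $E\ge my$ and $m(1-y)\ge(m-1)y$, this follows from $2m^2y\le(m-1)^2(m+2y)$, that is, from $2(2m-1)y\le m(m-1)^2$. The last inequality holds because $(2m-1)y\le m$ and $(m-1)^2>2$. $\hfill\square$\medskip

Inserting this into \eqref{eq:averaged} we obtain, for any such $m$ and $y$,
\begin{equation}\label{eq:master}
P\le\frac ym+\frac{m-(2m-1)y}{m^2(1-y)}\,(\nu-y),
\end{equation}
with equality only if $n_k=y$ for all $k$.

The case $M=2$ is not covered by the choice $m=M$, so we record a substitute. By \eqref{eq:eigen}, $(E-n_k)\lambda_k=\sum_{l\ne k}\lambda_l\langle b_k^*b_l\rangle$. Hence \eqref{eq:pair} and Cauchy--Schwarz give, for $M=2$,
\[
(E-n_k)^2p_k\le\Big(\sum_lp_lA_{kl}\Big)\Big(\sum_lA_{lk}\Big)\le2(n_k-\sigma_k)(1-n_k).
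\]
Since $(E-n_k)^2\ge4(E-1)(1-n_k)$, this implies $2(E-1)p_k\le n_k-\sigma_k$. Averaging as before,
\begin{equation}\label{eq:two}
2(E-1)P\le\nu-\langle\hat\nu^2\rangle\le\nu(1-\nu)\qquad(M=2),
\end{equation}
with equality throughout only if $n_k=2-E$ for all $k$.\smallskip

We can now prove Theorem \ref{thm:main}. If $E>\frac{25}{16}$, write $E=\frac{m^2}{2m-1}$ with $m>\frac52$ and take $y=\frac m{2m-1}$ in \eqref{eq:master}. This gives $P\le P_0:=\frac1{2m-1}<\frac14$. As $s\mapsto(1+s)^2/(4s)$ decreases on $(0,1]$,
\[
E=\frac{(1+P_0)^2}{4P_0}\le\frac{(1+P)^2}{4P}.
\]
If instead $E\le\frac{25}{16}$, the bound $E\le(1+P)^2/(4P)$ is automatic for $P\le\frac14$. We have thus proved the second bound, for every $N$, as well as the claim for $P>\frac14$.

For the first bound let $P\le\frac14$ and $(2M-1)P\le1$, and suppose that $E\ge M(1-(M-1)P)$. Define $y$ by $E=M-(M-1)y$. By \eqref{eq:global} and our assumptions,
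\[
0<\nu\le y\le MP\le\frac M{2M-1}.
\]
If $M\ge3$, then \eqref{eq:master} with $m=M$ gives $P\le y/M$. If $M=2$, then $y\le\frac12$ and $E-1=1-y$, so \eqref{eq:two} gives $2(1-y)P\le y(1-y)$, and again $P\le y/M$. Hence $y=MP$, that is, $E=M(1-(M-1)P)$. This proves the bound.

In the situation just considered, equality holds in \eqref{eq:master} or \eqref{eq:two}, so $n_k=MP$ for all $k$. As $\sum_kn_k\le M$, the number $d$ of indices is at most $1/P$. Since $1=(\sum_kp_k)^2\le dP$, all $p_k$ equal $1/d$, and $\sum_kn_k=M$. If $N=2M$, then $\Psi$ consequently lies in the span of the orthonormal vectors
\begin{equation}\label{eq:basis}
e_S=\prod_{k\in S}b_k^*\,\Omega
\end{equation}
with $|S|=M$. On this span $B^*B$ is a symmetric irreducible matrix with non-negative entries, and all its row sums equal $M(d-M+1)/d=E$. By the Perron--Frobenius theorem, $\langle B^*B\rangle=E$ forces $\Psi$ to be a multiple of $\sum_Se_S$, which is the Yang pairing state. The converse is \eqref{eq:Yang}, and the proof of Theorem \ref{thm:main} is complete.\smallskip

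We finally verify the remark that our estimates imply \eqref{eq:Chr} for $P>\frac14$. Since $\sigma_k\ge p_kn_k$, Proposition \ref{prop:local} yields
\begin{equation}\label{eq:pointwise}
p_kF(n_k)\le E+n_k,\qquad F(n):=\frac1{g(n)}+2n=\frac{E^2}n+\frac{(E-1)^2}{1-n}+2E-1 .
\end{equation}
By Cauchy--Schwarz $F\ge2E(2E-1)$, so $P\le p_{\max}\le\frac{E+1}{2E(2E-1)}$. Only $N\ge4$ and $1<E\le\frac{25}{16}$ need to be considered. In this range the last bound is at most $\frac{5-2E}{3E}$, which is \eqref{eq:Chr} for $N=5$ and implies it for larger $N$. For $N=4$ we need $P\le\frac{2-E}E$. This follows from the same bound if $E\le\frac54$, and from $P\le\frac1{8(E-1)}$, a consequence of \eqref{eq:two}, if $\frac54\le E\le\frac{25}{16}$.

\section{Proof of Theorem \ref{thm:profile}}

For the upper bound we may again assume $E>1$. Expanding the squares shows that
\[
F(n)-4(E-1)(E+n)=\frac{\big(E-(2E-2)n\big)^2}n+\frac{\big(E-1-(2E-1)(1-n)\big)^2}{1-n}+n\ge0,
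\]
so \eqref{eq:pointwise} implies $4(E-1)p_k\le1$. For $n\le\frac12$ we also have
\[
n(1-n)F(n)=E^2-(2E-1)n^2\ge(E-1)(E+n),
\]
so $(E-1)p_k\le n_k(1-n_k)$ whenever $n_k\le\frac12$. Whether or not $n_k\le\frac12$, we conclude that
\[
2n_k\ge1-\sqrt{1-4(E-1)p_k}.
\]
As $2\sum_kn_k\le N$, the number $L=2(E-1)=\Lambda-2$ is admissible in the definition of $\Lambda_*$. This proves the upper bound.\smallskip

For the converse let $x=\Lambda_*/2$. We may assume that $x$ exceeds a large universal constant, since otherwise any state in $\bigwedge^N\mathfrak h_\Phi^\perp$ will do, with $\Lambda=0$. All implicit constants below are universal. Let
\[
r_k=\tfrac12\big(1-\sqrt{1-4xp_k}\big)\in(0,\tfrac12],\qquad\mu=\sum_kr_k .
\]
Then $r_k(1-r_k)=xp_k\le\frac14$ and $x\le\mu\le\min\{2x,N/2\}$. Let $m$ be the integer with $\mu-1\le m<\mu$, so that $2m<N$.

Let $\mathcal S$ be the random set containing each index $k$ independently with probability $r_k$. It is almost surely finite. There are at least $4x>m$ indices, so $Z=\mathbb P(|\mathcal S|=m)$ is positive. In the notation of \eqref{eq:basis}, we start from the normalized number-projected BCS state
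\[
\chi=Z^{-1/2}\sum_{|S|=m}\sqrt{\mathbb P(\mathcal S=S)}\;e_S .
\]

\begin{prop}\label{prop:BCS}
The real numbers $G_{kl}=\langle\chi,b_k^*b_l\chi\rangle$ obey $G_{kl}=\lambda_k\lambda_l\,(x+O(1))$ for $k\ne l$.
\end{prop}

\textbf{Proof:} Let $q(j)=\mathbb P(|\mathcal S\setminus\{k,l\}|=j)$. By independence,
\[
G_{kl}=\sqrt{r_k(1-r_k)r_l(1-r_l)}\,\frac{q(m-1)}Z=x\lambda_k\lambda_l\,\frac{q(m-1)}Z,
\]
and $Z$ is a convex combination of $q(m-2)$, $q(m-1)$ and $q(m)$. It therefore suffices to show that $q(i)\le e^{O(1/x)}q(j)$ for $i,j\in\{m-2,m-1,m\}$.

We use Darroch's theorem \cite{Darroch}: if a finite sum of independent Bernoulli variables has an integer mean, then this mean is a most probable value. The law $q$ has mean within $3$ of $j$ and variance at least $x-\frac12$. By truncating and passing to the limit, we may suppose that $q$ is the law of a finite Bernoulli sum with mean within $4$ of $j$ and variance at least $x-1$.

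For $\tau\in\mathbb R$ the probability distribution proportional to $e^{\tau i}q(i)$ is again the law of a Bernoulli sum, with each parameter $r$ replaced by $re^\tau/(1-r+re^\tau)$. The $\tau$-derivative of its mean is
\[
\sum_a\frac{r_a(1-r_a)e^\tau}{(1-r_a+r_ae^\tau)^2}\ge e^{-|\tau|}(x-1).
\]
Hence the mean equals $j$ for some $\tau=O(1/x)$. Darroch's theorem then gives $q(i)\le e^{\tau(j-i)}q(j)$, as required. $\hfill\square$\medskip

To make $\Phi$ an exact eigenvector we slightly damp the off-diagonal elements of $G$. For a sequence $\theta=(\theta_k)$ with $\theta_k\in[\frac12,1]$, put
\[
\bar\theta=\sum_lp_l\theta_l,\qquad R_k(\theta)=\lambda_k^{-1}\sum_{l\ne k}G_{kl}\lambda_l\theta_l .
\]
Proposition \ref{prop:BCS} and $xp_k\le\frac14$ show that $|R_k(\theta)-x\bar\theta|\le C_1$ for a universal $C_1$. Since $0\le G_{kk}\le1$, for large $x$ the numbers
\[
T_k(\theta)=\frac{x\bar\theta-C_1-G_{kk}}{R_k(\theta)}\qquad\text{obey}\qquad\frac12\le1-\frac{4C_1+2}x\le T_k(\theta)\le1 .
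\]
So $T$ maps the compact convex set $\prod_k[\frac12,1]$ into itself, and it is continuous in the product topology by dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point $\theta$. With $E_0=x\bar\theta-C_1$, this means that
\begin{equation}\label{eq:fixed}
G_{kk}\lambda_k+\sum_{l\ne k}\theta_k\theta_lG_{kl}\lambda_l=E_0\lambda_k\quad\text{for all }k,\qquad E_0\ge x-5C_1-2 .
\end{equation}

Now choose independent random signs $\varepsilon_k$ with means $\theta_k$, and let $\chi_\varepsilon$ be obtained from $\chi$ by multiplying each $e_S$ by $\prod_{k\in S}\varepsilon_k$. Then $\langle\chi_\varepsilon,b_k^*b_l\chi_\varepsilon\rangle=\varepsilon_k\varepsilon_lG_{kl}$. By \eqref{eq:fixed}, the density matrix $\rho=\mathbb E\,|\chi_\varepsilon\rangle\langle\chi_\varepsilon|$ satisfies $\mathrm{tr}(\rho\,b_k^*B)=E_0\lambda_k$.

Let $\rho=\sum_it_i|\chi_i\rangle\langle\chi_i|$ be a spectral decomposition with $t_i>0$. As $N-2m\ge1$ and $\dim\mathfrak h_\Phi^\perp=\infty$, we can choose orthonormal vectors $\zeta_i\in\bigwedge^{N-2m}\mathfrak h_\Phi^\perp$. Identifying the Fock space over $\mathfrak h$ with the tensor product of those over $\mathfrak h_\Phi$ and $\mathfrak h_\Phi^\perp$, we define the normalized state
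\[
\Psi=\sum_i\sqrt{t_i}\,\chi_i\otimes\zeta_i\in\textstyle\bigwedge^N\mathfrak h .
\]
It satisfies $\langle\Psi,b_k^*B\Psi\rangle=E_0\lambda_k$.

To compute $\gamma_2^\Psi\Phi$, extend the $u_k,v_k$ to an orthonormal basis of $\mathfrak h$. For distinct basis vectors $w,w'$ we have
\[
\langle w\wedge w',\gamma_2^\Psi\Phi\rangle=2\langle B\Psi,c(w')c(w)\Psi\rangle .
\]
Both $\Psi$ and $B\Psi$ contain only complete pairs in $\mathfrak h_\Phi$, and exactly $N-2m$ particles in $\mathfrak h_\Phi^\perp$. The right-hand side therefore vanishes unless $\{w,w'\}=\{u_k,v_k\}$ for some $k$, and for $(w,w')=(u_k,v_k)$ it equals $2E_0\lambda_k$. Thus $\gamma_2^\Psi\Phi=2E_0\Phi$ with $2E_0\ge\Lambda_*-10C_1-4$, which proves Theorem \ref{thm:profile}.

\section{Proof of Theorem \ref{thm:conj}}

Let $m=N/2$ and $\epsilon=mp_{\max}$. The inequality to be proved is
\begin{equation}\label{eq:goal}
E\le m\Big(1-(m-1)P+\frac{\epsilon^2}2\Big).
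\end{equation}
The right-hand side is at least $m(1-\epsilon+\epsilon^2/2)>0$, so we may assume $E>0$, and hence $\nu>0$. If $\nu\ge mP$, then \eqref{eq:goal} follows from Proposition \ref{prop:weighted} with $t=0$.

If $\nu<mP$, let $s$ be the positive solution of $s(s+\epsilon-1)=\nu$. As $\nu<\epsilon$ we have $s<1$. We apply Proposition \ref{prop:weighted} with $t=m/s$, for which
\[
m+t\nu=m(s+\epsilon),\qquad1+tp_{\max}=\frac{s+\epsilon}s .
\]
With $r=s+\epsilon-1=\nu/s>0$, the result is
\[
E\le\nu+m(s+\epsilon-mP-s\nu)=\nu+m\big(1-mP+r(1-s^2)\big).
\]
Since $r+(1-s)=\epsilon$, we have $r(1-s^2)\le2r(1-s)\le\epsilon^2/2$. Together with $\nu<mP$ this gives \eqref{eq:goal}.\smallskip

It remains to show that $\frac18$ is optimal. Fix a small $\epsilon>0$ with $(2\epsilon)^{-1}\in\mathbb N$, and let $N=2M$ be large. Take $\Phi$ with two groups of coefficients: $d=M/(2\epsilon)$ of them with $\lambda_k^2=1/(2d)$, and $d'=M^2$ of them with $\lambda_k^2=1/(2d')$. Then
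\begin{equation}\label{eq:example}
N\lambda_{\max}^2=2\epsilon,\qquad\lim_{M\to\infty}(M-1)P=\frac\epsilon2 .
\end{equation}
Let $|i,j\rangle$ be the normalized sum of all $e_S$ for which $S$ has $i$ elements in the first group and $j$ in the second. These vectors are orthonormal, and
\[
B|i,j\rangle=\sqrt{\frac{i(d-i+1)}{2d}}\,|i-1,j\rangle+\sqrt{\frac{j(d'-j+1)}{2d'}}\,|i,j-1\rangle .
\]
Set $z=1-\frac32\epsilon$, and let $\Psi$ be the normalized sum of the $|i,M-i\rangle$ over the integers $i$ with $|i-zM/2|\le\sqrt M$. Apart from two boundary terms, each component of $B\Psi$ receives one contribution from each group. Therefore
\[
\lim_{M\to\infty}\frac{\langle\Phi,\gamma_2^\Psi\Phi\rangle}N=\frac14\Big(\sqrt{z(1-\epsilon z)}+\sqrt{2-z}\Big)^2=1-\frac\epsilon2+\frac{\epsilon^2}2+O(\epsilon^3).
\]
If the inequality of Theorem \ref{thm:conj} held with a constant $C$ in place of $\frac18$, then by \eqref{eq:example} this limit would be at most $1-\frac\epsilon2+4C\epsilon^2$. Letting $\epsilon\to0$ gives $C\ge\frac18$, which completes the proof.

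\end{document}
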